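# A Convergent Extension of the Dual Iteration for Static and Robust Output-Feedback Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual iteration of Iwasaki, in the general form due to Holicki and Scherer, produces decreasing upper bounds on the optimal energy gain in static and robust output-feedback design. It comes with no optimality guarantee for their limit. We add a step, again a semidefinite program, whose conservatism is of second order in the change of the controller. The extended iteration strictly improves every non-stationary controller. If its iterates have an accumulation point with a finite gain bound, then the whole sequence converges to a Clarke stationary point of this bound, quadratically at sharp minima. On compact sublevel sets, $O(\varepsilon^{-2})$ steps suffice for $\varepsilon$-stationarity. Lyapunov matrices and multipliers may be unbounded and need not exist at the limit. The result covers structured controllers, full block multipliers and the frequency-dependent D-G scalings of $\mu$-synthesis. We also derive convergent global lower bounds and a version for multiple objectives.

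## 1 Introduction

Static and robust output-feedback synthesis lead to bilinear matrix inequalities (BMIs). Already static stabilization is NP-hard [3, 4], so an efficient general method cannot be expected to find global optima. One can still ask that it reach a controller that admits no first-order improvement.

The dual iteration [2] alternates between two sets of linear matrix inequalities (LMIs), which are parametrized by a full-information and a full-actuation gain. Holicki and Scherer [1] extended it to $H_\infty$, multi-objective and robust design. Their central result is that feasibility passes from each set of LMIs to the other, so that the computed bounds decrease. This does not imply stationarity of the limit, as we show in Remark 2. They also list dynamic multipliers as a topic for future research. The later scheme [5] handles such multipliers by alternating between analysis and synthesis.

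Existing convergence results fall into two groups. The first treats the certificates as optimization variables. The convex-concave method [6] has Karush–Kuhn–Tucker accumulation points if the feasible set, Lyapunov matrices included, is bounded and the subproblems are regular. The nonsmooth methods [7, 8, 9] optimize jointly over controller and multiplier. However, accumulation points in the joint variables can fail to exist even in scalar problems (Section 2.3).

The second group works with the $H_\infty$-norm of a system without uncertainty, starting with [10]. Watanabe, Liao and Zheng [11] prove weak convexity for discrete-time static feedback. They obtain $\varepsilon$-stationarity in $O(\varepsilon^{-4})$ subgradient steps, provided that the cost stays bounded. For full-order controllers, global optimality [12] and its quantitative version [13] are known when a certificate exists at the exact performance level.

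In this paper we work with the robust gain bound *after* minimization over all certificates. We show that this function of the controller is locally weakly convex. Moreover, it agrees up to an explicit second-order error with the optimal value of an LMI problem. This yields an extension of the dual iteration with convergence of the whole sequence and a complexity bound (Theorem 8), also for dynamic multipliers (Theorem 12). To our knowledge, these are the first such guarantees for multiplier-based robust synthesis that require no boundedness of the multipliers.

Several ingredients are known. Exactness of scalings for operator-valued uncertainties goes back to [14, 15, 16]; see [17] for the noncommutative viewpoint. Our separation argument follows these works and [18]. Copying a system in order to move parameters into its output matrices is familiar from [19]. The convergence proof adapts arguments for prox-linear methods [20, 21, 22] and for descent methods under the Łojasiewicz inequality [23]. In particular, for systems without uncertainty the exponent in $O(\varepsilon^{-2})$ is the one expected from [21]. Our contribution is the second-order tight design result that makes these arguments applicable to robust synthesis.

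*Outline.* Section 2 contains the design result, the iteration and its convergence. Section 3 treats multiple objectives and Section 4 dynamic multipliers. Auxiliary results are given in the appendix.

*Notation.* Matrices carry the Frobenius norm $\|\cdot\|$, and linear maps between matrix spaces carry the induced norm. A contraction has spectral norm at most one. For symmetric $P$ and matrices $z,w$ with equally many columns, we write
$$
P[z,w]:=\operatorname{trace}\begin{pmatrix}z\\ w\end{pmatrix}^{T}P\begin{pmatrix}z\\ w\end{pmatrix}.
$$
Further, $P_\gamma:=\operatorname{diag}(I,-\gamma^2I)$, $\partial$ is the Clarke subdifferential, and $\mathcal N_{\mathcal K}$ is the normal cone of a convex set $\mathcal K$.

## 2 Static and Robust Output-Feedback $H_\infty$-Design

### 2.1 Analysis

Let $\mathbf V\subset\mathbb R^{q\times p}$ be compact. We consider systems $G$ in which an uncertainty $\Delta(t)\in\mathbf V$ is repeated $r$ times:
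$$
\begin{pmatrix}\dot x\\ z\\ e\end{pmatrix}=
\begin{pmatrix}A&B_1&B_2\\ C_1&D_{11}&D_{12}\\ C_2&D_{21}&D_{22}\end{pmatrix}
\begin{pmatrix}x\\ w\\ d\end{pmatrix},\qquad w_i=\Delta(t)z_i,\quad i=1,\dots,r. \tag{1}
$$
Here $z=\operatorname{col}(z_1,\dots,z_r)$ and $w=\operatorname{col}(w_1,\dots,w_r)$. For each $r$, let $\mathbf P_r$ be a nonempty convex cone with an LMI representation whose members satisfy
$$
P[0,w]\le0\quad\text{and}\quad P[z,(I_r\otimes\Delta)z]\ge0\qquad\text{for all }z,\ w\text{ and }\Delta\in\mathbf V. \tag{2}
$$
Let $P_{\rm p}=\left(\begin{smallmatrix}Q&S\\ S^T&R\end{smallmatrix}\right)$ with $Q\succeq0$ be a performance index. We denote by $\mathscr L(X,P,P_{\rm p})$ the symmetric matrix of the quadratic form
$$
(x,w,d)\mapsto 2x^TX\dot x+P[z,w]+P_{\rm p}[e,d],
$$
with $\dot x,z,e$ substituted from (1). The analysis LMIs are
$$
X\succ0,\qquad P\in\mathbf P_r,\qquad \mathscr L(X,P,P_{\rm p})\prec0. \tag{3}
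$$
For $P_{\rm p}=P_\gamma$, they guarantee robust stability and a robust energy gain below $\gamma$ [1, Section 4.1]. Let $\Gamma(G)\in[0,\infty]$ be the infimum of the $\gamma>0$ for which they are feasible.

Finiteness of $\Gamma(G)$ does not depend on the performance channel. Indeed, (3) forces $2x^TX\dot x+P[z,w]$ to be negative definite in $(x,w)$ for $d=0$. Conversely, if this form is negative definite, then (3) holds for any channel after scaling up $(X,P)$ and taking $\gamma$ large.

We need the following property of the multipliers.

**Definition 1.** The family $(\mathbf P_r)$ is *complete* if there are sets $\mathbf U_N$ of linear maps $\mathbb R^{p\times N}\to\mathbb R^{q\times N}$ such that, for all $r,N$ and all $z_i\in\mathbb R^{p\times N}$, $w_i\in\mathbb R^{q\times N}$,
$$
P[z,w]\ge0\ \text{ for all }P\in\mathbf P_r\quad\Longleftrightarrow\quad\text{some }U\in\mathbf U_N\text{ satisfies }w_i=U(z_i)\text{ for }i=1,\dots,r.
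$$

The standard choices have this property. The proof is given in the appendix.

**Lemma 2.** *The following families are complete.*

(a) *For $\mathbf V=\operatorname{co}\{\Delta_1,\dots,\Delta_\ell\}$: all $P$ for which $P[0,w]$ is negative definite and each $P[z,(I_r\otimes\Delta_j)z]$ is positive definite.*

(b) *For $\mathbf V=\{\lambda I:\lambda_1\le\lambda\le\lambda_2\}$ with $\lambda_1<\lambda_2$: all $P$ with $P[z,w]=2\operatorname{trace}(w-\lambda_1z)^TM(\lambda_2z-w)$ for some $M$ with $M+M^T\succ0$.*

(c) *For the set $\mathbf V$ of all contractions: all $P=\operatorname{diag}(M\otimes I_p,-M\otimes I_q)$ with $M\succ0$.*

(d) *For block diagonal combinations of these value sets: the sums of the corresponding quadratic forms.*

**Remark 1.** For $r=1$, (a) and (b) are the two multiplier sets displayed in [1, Section 4.1]. Moreover, every solution of (3) whose multiplier satisfies (2) yields one of type (a). To see this, add a small positive multiple of $\operatorname{diag}(\kappa I,-I)$ to $P$, with $\kappa$ large. Then both inequalities in (2) hold strictly on a polytope containing $\mathbf V$. In particular, if $\operatorname{co}\mathbf V$ is a polytope, (a) gives the smallest bound among all multiplier sets admitted in [1].

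From now on the family is assumed to be complete. Let $\theta=(N,\Lambda,U)$ consist of $N\in\mathbb N$, a contraction $\Lambda\in\mathbb R^{N\times N}$ and a map $U\in\mathbf U_N$. The *frozen system* at $\theta$ is obtained from (1) by replacing all signals with constant matrices having $N$ columns, writing $f$ in place of $\dot x$, and closing the loops with
$$
x-f=(x+f)\Lambda,\qquad w_i=U(z_i),\quad i=1,\dots,r. \tag{4}
$$
For given $d$, this is a square linear system in $(x,w)$. If it is uniquely solvable, we call it *well-posed* and denote the linear map $d\mapsto e$ by $T^\theta$.

**Lemma 3.** *The LMIs (3) are feasible if and only if every frozen system is well-posed and satisfies $P_{\rm p}[T^\theta d,d]<0$ for all $d\neq0$. In particular, if all frozen systems are well-posed, then*
$$
\Gamma(G)=\sup_\theta\|T^\theta\|. \tag{5}
$$

*Proof.* By Lemma A.1, the first equation in (4) holds for some contraction $\Lambda$ if and only if $xf^T+fx^T\succeq0$. For $\xi=\operatorname{col}(x,w,d)$ we have
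$$
\operatorname{trace}\xi^T\mathscr L(X,P,P_{\rm p})\xi=\operatorname{trace}X(xf^T+fx^T)+P[z,w]+P_{\rm p}[e,d].
$$

Suppose that (3) holds and that $\xi\ne0$ solves a frozen system. The left-hand side is negative and the first two terms on the right are nonnegative. Hence $P_{\rm p}[e,d]<0$. Since $Q\succeq0$, this excludes $d=0$, which also proves well-posedness.

Now suppose that (3) is infeasible. Then the convex cone of all $\mathscr L(X,P,tP_{\rm p})$ with $X\succ0$, $P\in\mathbf P_r$ and $t>0$ contains no negative definite matrix. By separation, some nonzero positive semidefinite matrix $\xi\xi^T$ has a nonnegative inner product with all its members. Scaling $X$, $P$ and $t$ independently gives
$$
xf^T+fx^T\succeq0,\qquad P[z,w]\ge0\ \text{ for all }P\in\mathbf P_r,\qquad P_{\rm p}[e,d]\ge0.
$$
By completeness, $\xi$ solves a frozen system. If $d=0$, that system is not well-posed. If $d\ne0$, it violates the performance inequality. ∎

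### 2.2 Synthesis

#### 2.2.1 Problem Description

The open-loop system is
$$
\begin{pmatrix}\dot x\\ z\\ e\\ y\end{pmatrix}=
\begin{pmatrix}A&B_1&B_2&B_3\\ C_1&D_{11}&D_{12}&D_{13}\\ C_2&D_{21}&D_{22}&D_{23}\\ C_3&D_{31}&D_{32}&0\end{pmatrix}
\begin{pmatrix}x\\ w\\ d\\ u\end{pmatrix},\qquad w=\Delta(t)z. \tag{6}
$$
We look for a controller $u=Ky$ with $K\in\mathcal K$, where $\mathcal K$ is the solution set of finitely many non-strict LMIs and linear equations. Let $J(K)$ be the value of $\Gamma$ for the closed loop, and put
$$
\mathcal S:=\{K\in\operatorname{aff}\mathcal K: J(K)<\infty\},\qquad \gamma_{\rm opt}:=\inf_{K\in\mathcal K}J(K).
$$
If $z$ and $w$ are absent, this is static $H_\infty$-design as in [1, Section 2]. Dynamic controllers of any fixed order are included by appending integrators $\dot x_c=u_c$, $y_c=x_c$ to (6). For full order, $\gamma_{\rm opt}$ is the optimal value of the robust design problem in [1, Section 4].

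Open sets, subdifferentials and normal cones are understood relative to $\operatorname{aff}\mathcal K$. We fix an orthonormal basis $H^{(1)},\dots,H^{(m)}$ of the subspace parallel to it and identify $h\in\mathbb R^m$ with $H=\sum_jh_jH^{(j)}$.

**Remark 2.** The results of [1, Section 2.2.3] allow the dual iteration to remain at an arbitrary stabilizing gain $K$. In the case without uncertainty, take the full-information gain $F=K(C_3,\,D_{32})$ and the full-actuation gain $E=\operatorname{col}(B_3,D_{23})K$. Both reproduce the closed loop of $K$. Thus the primal LMIs are equivalent to the analysis LMIs for $K$, and the dual LMIs are solved precisely by the inverse certificates. The pair $(F,E)$ is therefore admissible in every step, and both steps have the optimal value $J(K)$. A particular implementation may choose better gains, but the transfer of feasibility alone gives no further guarantee.

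#### 2.2.2 The Tangent Step

Fix $K\in\mathcal S$ and introduce an additional input $v$ through $u=Ky+v$. Let
$$
a(K),\quad b(K),\quad c(K)
$$
be the values of $\Gamma$ for the channels $v\to e$, $d\to y$ and $v\to y$, respectively. They are finite and can be computed from (3).

Next take $m+1$ copies of (6), indexed by $j=0,\dots,m$ and affected by the same uncertainty. The *tangent system* is their interconnection
$$
\begin{aligned}
&d_0=d,\qquad u_0=Ky_0,\\
&d_j=0,\qquad u_j=Ky_j+H^{(j)}y_0\quad(j=1,\dots,m),\\
&e=e_0+\textstyle\sum_{j=1}^m h_je_j.
\end{aligned} \tag{7}
$$
It has the form (1) with $r=m+1$. The parameter $h$ enters only the performance output, and it does so affinely. Choosing $h$ is thus a problem of robust estimation type, like the auxiliary problem in [1, Section 2.4]. Let $M_K(H)$ be the value of $\Gamma$ for (7). It is computed with the full multiplier set $\mathbf P_{m+1}$, which couples the copies.

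**Theorem 4.** *Let $K\in\mathcal S$ and abbreviate $a=a(K)$, $b=b(K)$, $c=c(K)$. The function $M_K$ is finite and convex with $M_K(0)=J(K)$. If $c\|H\|<1$, then $K+H\in\mathcal S$ and*
$$
|J(K+H)-M_K(H)|\le\frac{abc\,\|H\|^2}{1-c\|H\|}. \tag{8}
$$
*Moreover,*
$$
g(K+H)\le\frac{g(K)}{1-c\|H\|}\qquad\text{for each }g\in\{a(\cdot),b(\cdot),c(\cdot)\}. \tag{9}
$$

*Proof.* By Lemma 3, every frozen system of the closed loop for $K$ is well-posed. Omitting the index $\theta$, we write it as
$$
e=T_{ed}d+T_{ev}v,\qquad y=T_{yd}d+T_{yv}v.
$$
By (5), we have $\|T_{ev}\|\le a$, $\|T_{yd}\|\le b$ and $\|T_{yv}\|\le c$ for all $\theta$.

When (7) is frozen, the equations (4) act on each copy separately, with the same $\Lambda$ and $U$. The interconnection is triangular and hence well-posed. It gives $y_0=T_{yd}d$, $e_0=T_{ed}d$ and $e_j=T_{ev}H^{(j)}T_{yd}d$. Applying (5) with $r=m+1$, we obtain
$$
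M_K(H)=\sup_\theta\|T_{ed}+T_{ev}HT_{yd}\|.
$$
This proves the first statement.

The frozen system for $K+H$ results from setting $v=Hy$. Since $\|T_{yv}H\|\le c\|H\|<1$, it is well-posed, and its map from $d$ to $e$ is
$$
T_{ed}+T_{ev}H(I-T_{yv}H)^{-1}T_{yd}
=\big(T_{ed}+T_{ev}HT_{yd}\big)+T_{ev}HT_{yv}H(I-T_{yv}H)^{-1}T_{yd}.
$$
The norm of the last term is bounded by the right-hand side of (8), uniformly in $\theta$. Taking suprema and using (5) proves $K+H\in\mathcal S$ and (8).

The other three frozen maps for $K+H$ are $T_{ev}(I-HT_{yv})^{-1}$, $(I-T_{yv}H)^{-1}T_{yd}$ and $(I-T_{yv}H)^{-1}T_{yv}$. This gives (9). ∎

No certificate appears in these estimates. This is why their size plays no role below.

**Corollary 5.** *The set $\mathcal S$ is open, and $a,b,c$ are continuous on it. Each point of $\mathcal S$ is the center of a ball on which $J+L\|\cdot\|^2$ is convex for some $L$. In particular, $J$ is locally Lipschitz and Clarke regular, and $\partial J(K)=\partial M_K(0)$.*

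*Proof.* Openness follows from Theorem 4. Continuity follows from (9) and from the same estimate with $K$ and $K+H$ exchanged. On a small ball, (8) therefore yields a constant $L$ with
$$
J(K')\ge J(K)+\langle Z,K'-K\rangle-L\|K'-K\|^2
$$
for all $K,K'$ in the ball and all $Z\in\partial M_K(0)$. Thus $J+L\|\cdot\|^2$ has a supporting affine function at every point and is convex. Finally, (8) shows that $J$ at $K$ and $M_K$ at $0$ have the same directional derivatives. ∎

For $K\in\mathcal K\cap\mathcal S$, we define
$$
s(K):=\operatorname{dist}\big(0,\partial J(K)+\mathcal N_{\mathcal K}(K)\big)
$$
and call $K$ *stationary* if $s(K)=0$. By Corollary 5, this means that $J$ has no negative derivative in any feasible direction. Since $\partial J$ is locally bounded and both $\partial J$ and $\mathcal N_{\mathcal K}$ have closed graphs, $s$ is lower semicontinuous.

To state the design LMIs, write the performance output of (7) as $e=\mathcal C(h)\operatorname{col}(x,w,d)$. Let $\mathscr L_K$ denote the map $\mathscr L$ for (7). The *tangent LMIs* in the variables $X,P,h,\gamma,\tau$ are
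$$
\begin{gathered}
X\succ0,\qquad P\in\mathbf P_{m+1},\qquad
\begin{pmatrix}\mathscr L_K\big(X,P,\operatorname{diag}(0,-\gamma I)\big)&\mathcal C(h)^T\\ \mathcal C(h)&-\gamma I\end{pmatrix}\prec0,\\
\begin{pmatrix}\tau&h^T\\ h&I\end{pmatrix}\succeq0,\qquad \tau\le\rho^2,\qquad K+H\in\mathcal K.
\end{gathered} \tag{10}
$$
The upper left block of the third inequality does not depend on $h$, so all constraints are affine in the variables. We call $H$ *admissible* if $K+H\in\mathcal K$ and $\|H\|\le\rho$.

**Theorem 6.** *Let $K\in\mathcal K\cap\mathcal S$, and let $\rho,L>0$ satisfy $2c(K)\rho\le1$ and $L\ge2a(K)b(K)c(K)$. Every solution of (10) satisfies $K+H\in\mathcal K\cap\mathcal S$ and $J(K+H)<\gamma+L\tau$. For each admissible $H$, the infimum of $\gamma+L\tau$ over the remaining variables is $\psi(H):=M_K(H)+L\|H\|^2$, and*
$$
J(K+H)\le\psi(H)\le J(K+H)+2L\|H\|^2. \tag{11}
$$

*Proof.* Take a Schur complement in the first line of (10) and multiply by $\gamma$. The result is (3) for the tangent system, with index $P_\gamma$ and certificates $(\gamma X,\gamma P)$. Hence this line is feasible exactly if $\gamma>M_K(H)$. The second line states that $\|H\|^2\le\tau\le\rho^2$ and $K+H\in\mathcal K$. For admissible $H$, the right-hand side of (8) is at most $L\|H\|^2$, which gives (11). ∎

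Since $\psi(0)=J(K)$, the *predicted decrease*
$$
\delta:=J(K)-\min\{\psi(H):H\text{ admissible}\}
$$
is nonnegative. It measures stationarity in the sense familiar from [21, 22].

**Lemma 7.** *In the setting of Theorem 6, $\delta=0$ holds if and only if $K$ is stationary. If $\delta<2L\rho^2$, then there is some $\hat K\in\mathcal K\cap\mathcal S$ with*
$$
\|\hat K-K\|^2\le\frac{\delta}{2L},\qquad 0\le J(K)-J(\hat K)\le2\delta,\qquad s(\hat K)^2\le32L\delta.
$$

*Proof.* Let $\hat K$ minimize $J+4L\|\cdot-K\|^2$ over all gains in $\mathcal K$ within distance $\rho$ of $K$. This is a compact subset of $\mathcal S$. With $t=\|\hat K-K\|$ we have $J(K)-J(\hat K)\ge4Lt^2$, so (11) gives
$$
\delta\ge J(K)-J(\hat K)-2Lt^2\ge\max\Big\{2Lt^2,\ \tfrac12\big(J(K)-J(\hat K)\big)\Big\}.
$$
If $\delta<2L\rho^2$, then $t<\rho$. Hence $8L(K-\hat K)\in\partial J(\hat K)+\mathcal N_{\mathcal K}(\hat K)$, and the three estimates follow. For $\delta=0$, they show that $K=\hat K$ is stationary.

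Conversely, if $K$ is stationary, then $0\in\partial M_K(0)+\mathcal N_{\mathcal K}(K)$ by Corollary 5. Thus $H=0$ minimizes the convex function $\psi$ over the admissible set. ∎

#### 2.2.3 Extended Dual Iteration

As the infimum in (10) need not be attained, the algorithm allows for inexact solutions.

**Algorithm 1.** Extended dual iteration.

1. *Initialization:* Take $K_0\in\mathcal K\cap\mathcal S$, for instance the result of the dual iteration. Choose $\eta>0$ and $0<\mu\le\eta^3/4$, and set $k=0$.

2. *Analysis step:* Compute $a_k\in[a(K_k)+\eta,\ a(K_k)+2\eta]$, and likewise $b_k$ and $c_k$. Set $\rho_k=1/(2c_k)$ and $L_k=2a_kb_kc_k$.

3. *Tangent step:* Consider (10) for $(K_k,\rho_k,L_k)$, with predicted decrease $\delta_k$. Stop if $\delta_k=0$. Otherwise determine a solution, with step $H_k$, whose value $\gamma^{k+1}:=\gamma+L_k\tau$ exceeds the infimum by at most $\min\{\delta_k/2,\delta_k^2\}$.

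4. *Update:* Set $K_{k+1}=K_k+H_k$. Alternatively, take any $K_{k+1}\in\mathcal K$, for instance one found by primal and dual steps as in [1], that satisfies
$$
J(K_{k+1})\le\min\big\{J(K_k+H_k),\ J(K_k)-\mu\|K_{k+1}-K_k\|^2\big\}. \tag{12}
$$
Increase $k$ by one and return to step 2.

The following is our main result.

**Theorem 8.** *Algorithm 1 has the following properties.*

(a) *All its steps are feasible. It stops at $K_k$ if and only if $K_k$ is stationary. Otherwise, $K_{k+1}\in\mathcal K\cap\mathcal S$ and*
$$
\gamma_{\rm opt}\le J(K_{k+1})<\gamma^{k+1}<J(K_k).
$$

(b) *Suppose that it does not stop and that $(K_k)$ has an accumulation point $K_*\in\mathcal S$. Then $K_*$ is stationary and*
$$
K_k\to K_*,\qquad\sum_k\|K_{k+1}-K_k\|<\infty,\qquad\gamma^k-J(K_*)=O(k^{-\kappa})\ \text{ for some }\kappa>1.
$$
*If, in addition, $J(K)\ge J(K_*)+\sigma\|K-K_*\|$ for some $\sigma>0$ and all $K\in\mathcal K$ near $K_*$, then $\|K_{k+1}-K_*\|=O(\|K_k-K_*\|^2)$.*

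(c) *Let $J_0:=J(K_0)-\gamma_{\rm opt}$. Suppose that $k$ iterations have been completed, that $a_j,b_j,c_j\le\beta$ for $j<k$, and that $k>2\beta J_0/\eta^2$. Then there are $j<k$ and $\hat K\in\mathcal K\cap\mathcal S$ with*
$$
\|\hat K-K_j\|^2\le\frac{J_0}{2\eta^3k},\qquad s(\hat K)^2\le\frac{128\,\beta^3J_0}{k}.
$$

*If the sublevel set $\{K\in\mathcal K:J(K)\le J(K_0)\}$ is compact, then the accumulation point in (b) exists and $\beta$ in (c) can be chosen independently of $k$.*

*Proof.* (a) The pair $(\rho_k,L_k)$ satisfies the assumptions of Theorem 6, and the stopping criterion is covered by Lemma 7. If $\delta_k>0$, Theorem 6 gives
$$
J(K_k+H_k)<\gamma^{k+1}\le J(K_k)-\delta_k/2.
$$
Let $\psi_k$ be the function in Theorem 6 and $H^\circ$ its minimizer. By strong convexity, $\psi_k(H)\ge\psi_k(H^\circ)+L_k\|H-H^\circ\|^2$ for all admissible $H$. Both $\psi_k(0)$ and $\psi_k(H_k)$ are at most $\psi_k(H^\circ)+\delta_k$, so $\|H_k\|^2\le4\delta_k/L_k$. Since $L_k\ge2\eta^3$, we get $\delta_k/2\ge\mu\|H_k\|^2$. Thus the default update also satisfies (12), and in either case
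$$
J(K_k)-J(K_{k+1})\ge\max\big\{\delta_k/2,\ \mu\|K_{k+1}-K_k\|^2\big\}. \tag{13}
$$

(b) Put $g_k=J(K_k)-J(K_*)$. Monotonicity and continuity give $g_k>0$ and $g_k\to0$, and (13) gives $\delta_k\to0$. Below, $C$ denotes constants that do not depend on $k$.

*Stationarity.* Let $\mathcal B$ be a closed ball of radius $\epsilon$ around $K_*$ such that the closed ball of radius $2\epsilon$ lies in $\mathcal S$. For $K_k\in\mathcal B$, the numbers $L_k$ and $\rho_k$ are bounded and bounded away from zero. For all large $k$ with $K_k\in\mathcal B$, Lemma 7 therefore provides $\hat K_k$ with
$$
\|\hat K_k-K_k\|+s(\hat K_k)\le C\sqrt{\delta_k},\qquad g_k\le2\delta_k+|J(\hat K_k)-J(K_*)|.
$$
Along a subsequence we have $\hat K_k\to K_*$, so $s(K_*)=0$ by lower semicontinuity.

*Convergence.* By the Tarski–Seidenberg theorem, $J$ is semialgebraic. We apply Lemma A.2 to its restriction to the intersection of $\mathcal K$ with a closed ball in $\mathcal S$ around $K_*$. After decreasing $\epsilon$, we obtain $\alpha\in(\frac12,1)$ such that $|J(K)-J(K_*)|^\alpha\le Cs(K)$ for all $K\in\mathcal K$ within distance $2\epsilon$ of $K_*$. For large $k$ with $K_k\in\mathcal B$, we infer
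$$
g_k\le2\delta_k+C\delta_k^{1/(2\alpha)}\le C\delta_k^{1/(2\alpha)}.
$$
By (13), this implies
$$
g_k^{2\alpha}\le C(g_k-g_{k+1}). \tag{14}
$$
Using (13), (14) and the concavity of $t^{1-\alpha}$, we find
$$
\|K_{k+1}-K_k\|\le C\sqrt{g_k-g_{k+1}}\le C\,\frac{g_k-g_{k+1}}{g_k^{\alpha}}\le C_1\big(g_k^{1-\alpha}-g_{k+1}^{1-\alpha}\big)
$$
with a constant $C_1$. Choose a large $k_0$ with $\|K_{k_0}-K_*\|+C_1g_{k_0}^{1-\alpha}<\epsilon$. By induction and telescoping, all later iterates lie in $\mathcal B$ and the sum of the step lengths is finite. Hence $K_k\to K_*$.

*Rates.* The convexity of $t^{1-2\alpha}$ and (14) yield, for large $k$,
$$
g_{k+1}^{1-2\alpha}-g_k^{1-2\alpha}\ge(2\alpha-1)\,g_k^{-2\alpha}(g_k-g_{k+1})\ge1/C.
$$
So $g_k=O(k^{-\kappa})$ with $\kappa=1/(2\alpha-1)>1$. The same rate holds for the bounds, since $0<\gamma^{k+1}-J(K_*)<g_k$.

For large $k$, the step $K_*-K_k$ is admissible. Then (11) and the tolerance in step 3 give $g_{k+1}\le2L_k\|K_k-K_*\|^2+\delta_k^2$. Also, $\delta_k\le2g_k\le C\|K_k-K_*\|$ because $J$ is locally Lipschitz. Under the growth condition, we conclude
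$$
\sigma\|K_{k+1}-K_*\|\le g_{k+1}\le C\|K_k-K_*\|^2.
$$

(c) Summing (13) shows that $\delta_j\le2J_0/k$ for some $j<k$. This is smaller than $\eta^2/\beta\le a_jb_j/c_j=2L_j\rho_j^2$. The claim follows from Lemma 7 and $2\eta^3\le L_j\le2\beta^3$.

The final statement follows from (a) and the continuity of $a,b,c$. ∎

The compactness assumption concerns only the controller, and it holds automatically in two common situations.

**Proposition 9.** *The sublevel set in Theorem 8 is compact in each of the following cases.*

(a) *There is no uncertainty and the $H_\infty$-problem is regular. That is, for all $\omega\in\mathbb R$, the matrices $D_{23}$ and $\left(\begin{smallmatrix}A-i\omega I&B_3\\ C_2&D_{23}\end{smallmatrix}\right)$ have full column rank, and $D_{32}$ and $\left(\begin{smallmatrix}A-i\omega I&B_2\\ C_3&D_{32}\end{smallmatrix}\right)$ have full row rank.*

(b) *The set $\mathcal K$ is bounded and, up to nonzero scalar weights, $d$ contains an additive disturbance on $u$ and $e$ contains $y$.*

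*Proof.* It suffices to bound $K$ and $c(K)$ on the sublevel set. Indeed, every limit point then lies in $\mathcal S$ by Theorem 4, and hence in the sublevel set by continuity. In case (b), the channel $v\to y$ is a weighted part of $d\to e$, so $c(K)$ is at most a fixed multiple of $J(K)$.

In case (a), let $T_{ed},T_{ev},T_{yd},T_{yv}$ denote the closed-loop transfer matrices for $K_0$. The rank conditions are invariant under static feedback. Hence $T_{ev}(i\omega)$ and $T_{yd}(i\omega)$ have left and right inverses, respectively, that are bounded on $\mathbb R\cup\{\infty\}$.

For $K=K_0+H$ in the sublevel set, put $Y=H(I-T_{yv}H)^{-1}$. Then $T_{ev}YT_{yd}$ is the difference of two closed loops, so its $H_\infty$-norm is at most $2J(K_0)$. Thus $\sup_\omega\|Y(i\omega)\|$ is bounded independently of $K$. This bounds both $H=Y(\infty)$ and $c(K)=\|T_{yv}+T_{yv}YT_{yv}\|_\infty$. ∎

For regular static $H_\infty$-design, Algorithm 1 therefore converges to a stationary gain from every stabilizing gain, without any further assumption.

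**Remark 3.**

(a) If $K_0$ is the result of the dual iteration, Algorithm 1 improves on it strictly unless $K_0$ is already stationary. The guarantees are due to the tangent step, and we do not claim them for the unmodified iteration.

(b) If (6) has $n$ states, the Lyapunov matrix in (10) has size $(m+1)n$. A tangent step is of polynomial size, but it costs more than a primal step in [1] and much more than a subgradient step in [11].

#### 2.2.4 Lower Bounds

The lower bounds in [1] come from dynamic or gain-scheduled controllers and need not be close to $\gamma_{\rm opt}$. Since (11) is two-sided, the tangent LMIs also give convergent ones. For $\bar c>0$, let
$$
\mathcal K_{\bar c}:=\{K\in\mathcal K\cap\mathcal S:c(K)\le\bar c\}.
$$
These gains remain in $\mathcal S$ under perturbations of norm below $1/\bar c$, and $\inf_{\mathcal K_{\bar c}}J$ tends to $\gamma_{\rm opt}$ as $\bar c\to\infty$.

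**Corollary 10.** *Let $\mathcal K$ be compact and $\mathcal K_{\bar c}\ne\emptyset$. By solving $O(\varepsilon^{-m/2})$ LMI problems whose size does not depend on $\varepsilon$, one obtains a number $\gamma_{\rm lb}$ and a gain $K'\in\mathcal K\cap\mathcal S$ with*
$$
\gamma_{\rm lb}\le\min_{K\in\mathcal K_{\bar c}}J(K)\qquad\text{and}\qquad J(K')\le\gamma_{\rm lb}+\varepsilon.
$$

*Proof.* For $t\le1/(6\bar c)$, take a $t$-net of $\mathcal K$ with $O(t^{-m})$ points. Keep the points $K\in\mathcal S$ with $c(K)<3\bar c$, which is an LMI test. By (9), each gain in $\mathcal K_{\bar c}$ is within distance $t$ of a kept point.

The set $\mathcal K_{3\bar c}$ is compact by Theorem 4 and Corollary 5. So the largest constant $L$ that step 2 produces at the kept points is bounded independently of $t$. At each kept point, minimize $\gamma+L\tau$ subject to (10) with $\rho=t$, to accuracy $t^2$. Let $\gamma'$ be the smallest value found and $K'$ the corresponding gain.

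Then $J(K')<\gamma'$, while (11) shows that $J\ge\gamma_{\rm lb}:=\gamma'-(2L+1)t^2$ on $\mathcal K_{\bar c}$. It remains to choose $t$ proportional to $\sqrt\varepsilon$. ∎

### 2.3 Examples

*Unbounded certificates.* Consider
$$
\dot x=-x+d,\qquad z=u,\qquad e=x+w,\qquad y=x,\qquad\mathbf V=[-1,1],
$$
with $\mathcal K=\mathbb R$ and the multipliers $P[z,w]=\pi(z^2-w^2)$, $\pi>0$, from Lemma 2(b). Every frozen system satisfies $\|x\|\le\|d\|$ and $\|w\|\le|K|\,\|x\|$. Taking $N=1$, $\Lambda=1$ and $U=\pm1$ shows that $J(K)=1+|K|$. By Theorem 8, the iteration converges at least quadratically to the optimal gain $K=0$.

At $K=0$ and $\gamma=1$, however, even the non-strict analysis inequality has no solution. For $x=d=1$, it would require $(1-\pi)w^2+2w\le0$ for all $w$. Hence the certificates $(X,\pi)$ are unbounded along every minimizing sequence of the BMI problem. Results about accumulation points in the joint variables say nothing about such sequences.

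*An incomplete multiplier set.* Let $z=\operatorname{col}(d,u)$, $e=w$, $y=d$ and $\mathbf V=\{0\}$, with a decoupled stable state. The multipliers $\operatorname{diag}(\pi_1,\pi_2,-\pi_3)$ with positive $\pi_i$ and $4\pi_1\pi_2>\pi_3^2$ satisfy (2) and have an LMI representation. Here (3) reduces to $\pi_3>1$ and $\gamma^2>\pi_1+\pi_2K^2$, so $J(K)=\sqrt{|K|}$. No convex function approximates $J$ to second order at zero. Thus Theorem 4 is false without an assumption such as completeness.

## 3 Multi-Objective Design

As in [1, Section 3], let a second channel $d'\to e'$ be subject to a quadratic performance constraint with index $P_{\rm p}$. In contrast to that setting, uncertainty may be present.

For $K\in\mathcal S$, let $\phi(K)$ be the infimum of all $t$ for which (3) is feasible for this channel and the index $P_{\rm p}-\operatorname{diag}(0,tI)$. The constraint reads $\phi(K)<0$. Let $\Phi_K(H)$ be the same quantity for the tangent system of this channel. By Lemma 3,
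$$
\Phi_K(H)=\sup_\theta\max_{\|d'\|=1}P_{\rm p}\big[(T_{e'd'}+T_{e'v}HT_{yd'})d',\,d'\big],
$$
and $\phi(K+H)$ is given by the same formula with the exact frozen maps for $K+H$. Since $Q\succeq0$, the function $\Phi_K$ is convex.

Let $J',a',b'$ bound $\Gamma$ for the channels $d'\to e'$, $v\to e'$ and $d'\to y$, computed as in step 2. Let $c\ge c(K)$ and $\|H\|\le\rho=1/(2c)$. By the proof of Theorem 4, the exact and the linearized frozen maps have norm at most $J'+2a'b'\rho$, and they differ by at most $2a'b'c\|H\|^2$. Consequently,
$$
|\phi(K+H)-\Phi_K(H)|\le L'\|H\|^2,\qquad L':=4a'b'c\,\big(\|Q\|(J'+2a'b'\rho)+\|S\|\big). \tag{15}
$$
As in Corollary 5, $\phi$ is locally Lipschitz and Clarke regular.

We now add to (10) the inequalities (3) for the second tangent system, with separate certificates and the index $P_{\rm p}+\operatorname{diag}(0,L'\tau I)$. They are equivalent to $\Phi_K(H)+L'\tau<0$, and they become LMIs after a Schur complement with $Q^{1/2}$. We run Algorithm 1 with these LMIs and the default update, defining $\delta_k$ as $J(K_k)$ minus the infimum of the augmented problem.

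**Theorem 11.** *Suppose that $\phi(K_0)<0$. Then all steps are feasible, all iterates satisfy $\phi(K_k)<0$, and $J(K_k)$ decreases strictly. Let $K_*\in\mathcal S$ be the final iterate or an accumulation point. Then $\phi(K_*)\le0$, and there is some $\lambda\in[0,1]$ with*
$$
0\in\lambda\,\partial J(K_*)+(1-\lambda)\,\partial\phi(K_*)+\mathcal N_{\mathcal K}(K_*),\qquad(1-\lambda)\phi(K_*)=0.
$$

*Proof.* If $\phi(K_k)<0$, then $h=0$, $\tau=0$ is feasible. By (11) and (15), the next iterate satisfies the constraint and $J(K_{k+1})\le J(K_k)-\delta_k/2$. Hence the algorithm stops or $\delta_k\to0$. In the first case, we continue the sequence as a constant one.

The function $g:=\max\{J-J(K_*),\phi\}$ is regular and vanishes at $K_*$. By the subdifferential rule for maxima, it suffices to show that $K_*$ is stationary for $g$ on $\mathcal K$. Suppose it is not. Then $g$ has a negative derivative in some feasible direction.

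Along a subsequence $K_k\to K_*$, we have $L_k,L_k'\le\bar L$ and $\rho_k\ge\bar\rho>0$. A short move in that direction gives $\tilde K\in\mathcal K$ with
$$
\|\tilde K-K_*\|<\bar\rho,\qquad g(\tilde K)+2\bar L\|\tilde K-K_*\|^2<0.
$$
By (15), the step $H=\tilde K-K_k$ with $\tau=\|H\|^2$ is feasible for all large $k$ in the subsequence. By (11),
$$
\delta_k\ge J(K_k)-J(\tilde K)-2\bar L\|\tilde K-K_k\|^2.
$$
The right-hand side has a positive limit, which is a contradiction. ∎

## 4 Robust Design with Dynamic Multipliers

Let $\mathbf V$ be composed of the blocks in Lemma 2 and suppose that $0\in\mathbf V$. We now take the uncertainty to be time-invariant. Blocks of types (a) and (b) are constant, and blocks of type (c) are stable linear systems with $H_\infty$-norm at most one.

Let $\mathbf P_r^{\mathbb C}$ be the Hermitian versions of the multiplier sets, with conjugate transposes throughout. For a system (1) with $A$ Hurwitz, let $\Gamma_\mu(G)$ be the infimum of all $\gamma>0$ such that, for each $\omega\in\mathbb R\cup\{\infty\}$, some $P\in\mathbf P_r^{\mathbb C}$ satisfies
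$$
P[z,w]+\gamma^{-1}\|e\|^2-\gamma\|d\|^2<0\quad\text{for all }(w,d)\ne0,\quad\text{where }\begin{pmatrix}z\\ e\end{pmatrix}=G(i\omega)\begin{pmatrix}w\\ d\end{pmatrix}. \tag{16}
$$
If $A$ is not Hurwitz, we set $\Gamma_\mu(G)=\infty$. For blocks of types (b) and (c), this is the usual bound on the worst-case gain based on frequency-dependent D-G scalings [24].

In the tangent step, we use the rational multipliers
$$
\Pi(i\omega)=\sum_{j=-\nu}^{\nu}\Pi_j\zeta^j\in\mathbf P^{\mathbb C}_{m+1},\qquad\zeta=\frac{1-i\omega}{1+i\omega}, \tag{17}
$$
with real coefficients $\Pi_{-j}=\Pi_j^T$. The first line of (10) is replaced by (16) for the tangent system, with $P=\Pi(i\omega)$ at all frequencies.

**Theorem 12.** *For each fixed degree $\nu$, the modified tangent step is a semidefinite program. If $\Gamma$ is replaced by $\Gamma_\mu$ and $\nu$ is free in each step, then Theorems 4, 6 and 8, Corollary 5 and Lemma 7 remain valid.*

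*Proof.* *Frozen systems.* Lemma 2 holds over $\mathbb C$ with the same proof. We now let $\theta=(\omega,N,U)$ and define the frozen system by the transfer matrix $G(i\omega)$ together with $w_i=U(z_i)$. The proof of Lemma 3, without the term involving $X$, applies at each frequency. It gives (5) for $\Gamma_\mu$ whenever $A$ is Hurwitz. Since $\mathbb R\cup\{\infty\}$ is compact, finitely many multipliers suffice in (16). Finiteness of $\Gamma_\mu$ is therefore again independent of the performance channel.

*Nominal stability.* The state matrix of the tangent system is block triangular with Hurwitz diagonal blocks. As $0\in\mathbf V$, the zero map belongs to $\mathbf U_1$. Hence the nominal $H_\infty$-norm of the channel $v\to y$ is at most $c(K)$. By the small-gain theorem, $K+H$ is nominally stabilizing if $c(K)\|H\|<1$. With these two observations, the proofs of Theorem 4 and Corollary 5 apply unchanged.

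*Finite degree.* Let $\gamma>M_K(H)$. A partition of unity gives a continuous multiplier $P(\omega)$ on $\mathbb R\cup\{\infty\}$ that satisfies (16) for the tangent system. By averaging it with $\overline{P(-\omega)}$, we may assume that its Fourier coefficients with respect to $\zeta$ are real.

Each of our cones is defined by a strict LMI on a real subspace of the Hermitian matrices. The Fejér means of $P$ take their values in this subspace and converge uniformly. For large $\nu$, they thus have the form (17) and satisfy (16). Conversely, a solution with a multiplier (17) implies $\gamma>M_K(H)$, since (16) then holds uniformly in $\omega$. This proves Theorem 6.

*LMI form.* For fixed $\nu$, the membership in (17) amounts to linear equations for the $\Pi_j$ and a strict frequency-domain inequality. The KYP lemma [18] turns this inequality and (16) into LMIs. The parameter $h$ occurs only in the output matrices for $e$, so a Schur complement renders the conditions jointly affine, as in (10).

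Finally, $J$ is semialgebraic because (16) involves only finitely many quantified real variables. The proofs of Lemma 7 and Theorem 8 use no further properties of $J$. ∎

**Remark 4.** The accuracy required in step 3 can be certified with finitely many LMI problems when $\delta_k>0$. Upper bounds are obtained by increasing $\nu$, and lower bounds by imposing (16) on finite sets of frequencies. Each frozen map is continuous in $\omega$. Along a dense sequence of frequencies, the lower bounds thus increase to $M_K(H)$, uniformly for $\|H\|\le\rho$ by Dini's theorem. We give no a priori bound on the required degree.

## 5 Conclusions

For complete multiplier families, the certified robust energy gain can be approximated to second order by an LMI problem for a tangent system. Adding this problem to the dual iteration strengthens monotonicity of the bounds to convergence of the controllers to a stationary point, with rates and without assumptions on the certificates. The same holds for the frequency-dependent scalings used in $\mu$-synthesis.

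Stationary points need not be minima. Our global guarantee has a cost that is exponential in the number of controller parameters, and with multiple objectives we obtain only a Fritz John condition at accumulation points. We have not carried out a numerical comparison. Exploiting the triangular structure of the tangent system appears to be the main task for an efficient implementation.

## Appendix A: Factorization, the Łojasiewicz Inequality and Completeness

**Lemma A.1** [25]. *Matrices $W_1,W_2$ with equally many rows satisfy $W_1W_1^T\preceq W_2W_2^T$ if and only if $W_1=W_2Y$ for some contraction $Y$. The same holds over $\mathbb C$ with conjugate transposes.*

**Lemma A.2** [26, Theorem 3.1]. *Let $g:\mathbb R^m\to\mathbb R\cup\{\infty\}$ be semialgebraic and continuous on its domain, which is assumed to be closed. Let $\partial g$ denote its limiting subdifferential and suppose that $0\in\partial g(x_*)$. Then there are $\alpha\in(\frac12,1)$ and $C>0$ with*
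$$
|g(x)-g(x_*)|^\alpha\le C\operatorname{dist}(0,\partial g(x))
$$
*for all $x$ in the domain near $x_*$.*

The cited result gives an exponent in $[0,1)$, which can be increased by continuity of $g$. In our application, Corollary 5 ensures that the limiting subdifferential equals $\partial J+\mathcal N_{\mathcal K}$ near $K_*$.

*Proof of Lemma 2.* (a) Let $\mathbf U_N$ consist of the maps
$$
z\mapsto\sum_{j=1}^\ell\Delta_jz\,\Xi_j\qquad\text{with}\qquad\Xi_j\succeq0,\quad\sum_j\Xi_j=I_N.
$$
For stacked signals, we abbreviate $I_r\otimes\Delta_j$ by $\Delta_j$. If $w=\sum_j\Delta_jz\Xi_j$, expanding the quadratic forms gives
$$
P[z,w]=\sum_jP\big[z\Xi_j^{1/2},\Delta_jz\Xi_j^{1/2}\big]-\sum_jP\big[0,(\Delta_jz-w)\Xi_j^{1/2}\big]\ge0.
$$

Conversely, let $P[z,w]\ge0$ for all $P\in\mathbf P_r$. The LMIs defining $\mathbf P_r$ are strictly feasible, so semidefinite duality provides $Z_0,\dots,Z_\ell\succeq0$ with
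$$
\begin{pmatrix}z\\ w\end{pmatrix}\begin{pmatrix}z\\ w\end{pmatrix}^T=\sum_{j=1}^\ell\begin{pmatrix}I\\ \Delta_j\end{pmatrix}Z_j\begin{pmatrix}I\\ \Delta_j\end{pmatrix}^T-\begin{pmatrix}0&0\\ 0&Z_0\end{pmatrix}. \tag{A1}
$$
Write $Z_j=W_jW_j^T$ for $j\ge1$ and put $W=(W_1,\dots,W_\ell)$. By Lemma A.1, there is a contraction $Y=\operatorname{col}(Y_1,\dots,Y_\ell)$ with
$$
z=WY,\qquad w=\sum_j\Delta_jW_jY_j.
$$
The upper left block of (A1) reads $zz^T=WW^T$. Hence $W(I-YY^T)W^T=0$, which gives $W=WYY^T=zY^T$. It follows that $w=\sum_j\Delta_jzY_j^TY_j$ and $z(I-Y^TY)=0$. We may therefore take $\Xi_1=Y_1^TY_1+I-Y^TY$ and $\Xi_j=Y_j^TY_j$ for $j\ge2$.

(b) Use the sets $\mathbf U_N$ from (a) with the generators $\lambda_1I$ and $\lambda_2I$. Decompose $z=z'+z''$ and $w=\lambda_1z'+\lambda_2z''$, and put $Z=z'(z'')^T$. Then $P[z,w]=2(\lambda_2-\lambda_1)^2\operatorname{trace}MZ$. This is nonnegative for all $M$ with $M+M^T\succ0$ if and only if $Z$ is symmetric and positive semidefinite. In that case, (A1) holds with
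$$
Z_1=z'(z')^T+Z,\qquad Z_2=z''(z'')^T+Z,\qquad Z_0=(\lambda_2-\lambda_1)^2Z,
$$
and the argument in (a) provides the required map. Conversely, $w=z(\lambda_1\Xi_1+\lambda_2\Xi_2)$ with $\Xi_2=I-\Xi_1$ gives $Z=z\Xi_1(I-\Xi_1)z^T\succeq0$.

(c) Let $\mathbf U_N$ consist of all linear maps of induced norm at most one. The inequalities $P[z,w]\ge0$ state that the Gram matrix of $w_1,\dots,w_r$ is dominated by that of $z_1,\dots,z_r$. By Lemma A.1, applied to the vectorized signals, this holds exactly if one such map sends each $z_i$ to $w_i$.

(d) The multipliers of the blocks can be scaled independently, so the inequalities decouple. We let $\mathbf U_N$ consist of the block diagonal maps formed from the sets for the individual blocks. ∎
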